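\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Dynamics of finite ferromagnetic spherical models with power law interactions: from coarsening to magnetization reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time Langevin dynamics of a spherical ferromagnet of linear size $L$, with couplings proportional to $r^{-(d+\sigma)}$, after a quench to any temperature $0<T<T_c$. The spherical constraint is imposed on every trajectory, not on average. A single formula gives the autocorrelation $C(t,t')$ for all $t\ge t'$, with an error that vanishes when $t'$ and $L$ grow in any manner. It covers aging, a crossover at $t\sim L^\sigma$ in which self-averaging is lost, and activated reversals of the magnetization, whose rate is obtained with its exact prefactor.

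We also obtain the response function through the crossover. The known decay $X\propto t'^{\,1-d/\sigma}$ of the fluctuation-dissipation ratio stops there, and the effective temperature at widely separated times saturates at twice the barrier against reversal.
\end{abstract}

\maketitle

\section{Introduction}

Power law interactions govern the ordering of many materials, from dipolar magnetic films to charged and elastic media, and they make the size of the sample hard to ignore. After a quench, domains grow as $t^{1/z}$ and reach the linear size $L$ in a time $L^z$, which is short when the forces are long ranged. Simulations of aging in long range Ising models run into this limit \cite{christiansen}, and finite size effects have lately been turned into a tool for measuring aging \cite{warkotsch}. The spherical model is the usual solvable reference for these questions.

For couplings proportional to $r^{-(d+\sigma)}$ this model has $z=\sigma$ \cite{hayakawa}. Cannas, Stariolo and Tamarit \cite{cst} obtained its correlation and response functions below $T_c$, and found that the fluctuation-dissipation ratio $X$ vanishes with the waiting time $t'$ as $t'^{\,1-d/\sigma}$. The effective temperature $T/X$ \cite{ckp} therefore diverges. Their solution was extended to critical quenches and composite fields \cite{bdh} and to other initial states \cite{dutta}. For spherical spin glasses the analogous analysis has been made rigorous \cite{bdg}. In all these works the number of spins $N$ is sent to infinity before the times. Henkel \cite{henkel1,henkel2} obtained finite size scaling functions for nearest neighbour couplings, with the constraint imposed on average. Below $T_c$, however, the mean and the strict constraints are known to be inequivalent \cite{kac,fusco}.

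Much less is known for the strict constraint at finite $N$. The leading fluctuations in $1/N$ have been computed \cite{annibale}. In the spherical spin glass the finite size crossover and the loss of self-averaging have been studied at $T=0$, where the equation of motion can be integrated explicitly \cite{fps,barbier}. At $T>0$, Gheissari, Grant and Yu \cite{ggy} treated a random coupling matrix with one well separated eigenvalue. They proved fast mixing within each ordered state and found the reversal time to exponential accuracy. In a lattice ferromagnet no eigenvalue is well separated, and to our knowledge the strictly constrained dynamics at $T>0$ has not been solved for $t\gtrsim L^z$, even for nearest neighbours.

Here we solve this problem. The main result is Eq.~(\ref{main}), which gives the autocorrelation uniformly in $t\ge t'$, with the reversal rate (\ref{gamma}). Equation (\ref{response}) gives the response up to times of order $L^\sigma$. The infinite volume results are the special case $t\ll L^\sigma$. Beyond it the scaling functions differ from those of the mean constraint, and the effective temperature saturates, Eq.~(\ref{floor}). No closure or self-averaging hypothesis is used. The results hold for $0<T<T_c$ and $0<\sigma<\min(d,2)$. With $\sigma=2$ they also hold for short range couplings in $d\ge3$.

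\section{The model}

We place $N=L^d$ real spins on a periodic hypercubic lattice, with $\sum_i s_i^2=N$ and ${\cal H}=-\sum_{(i,j)}J({\bf r}_{ij})s_is_j$. The couplings $J({\bf r})\propto r^{-(d+\sigma)}$ are summed over periodic images. Up to a constant ${\cal H}=\frac12 s\cdot\Omega s$, where the eigenvalues of $\Omega$ are the values at ${\bf k}=2\pi{\bf l}/L$, ${\bf l}\in\mathbb Z^d$, of \cite{joyce}
\begin{equation}
\omega({\bf k})=\sum_{\bf r}J({\bf r})(1-\cos{\bf k\cdot r}),\qquad \omega({\bf k})\sim{\rm const}\times k^\sigma\quad(k\to0).
\label{disp}
\end{equation}
We use only this asymptotic form, with $\alpha\equiv d/\sigma>1$, and the fact that $\omega$ is continuous, has cubic symmetry and is positive for ${\bf k}\ne0$. We work in a real orthonormal eigenbasis $e_0,\dots,e_{N-1}$. For large $L$,
\begin{equation}
0=\omega_0<\omega_1=\dots=\omega_{2d}\asymp L^{-\sigma},\qquad \omega_k\ge(1+c)\,\omega_1\quad(k>2d).
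\label{levels}
\end{equation}
Here and below $c$ and $K$ are positive constants that do not depend on $L$ or on the times, and $\asymp$ means equality up to such factors. The critical temperature, the magnetization and the equilibrium connected autocorrelation are
\begin{equation}
\frac1{T_c}=\int\frac{d{\bf k}}{(2\pi)^d}\frac1{\omega({\bf k})},\qquad m^2=1-\frac T{T_c},\qquad
C_{eq}(\tau)=T\int\frac{d{\bf k}}{(2\pi)^d}\frac{e^{-\omega({\bf k})\tau}}{\omega({\bf k})}.
\end{equation}

The unit vector $x=s/\sqrt N$ starts from the uniform distribution and follows the Langevin dynamics on the sphere. In It\^o form,
\begin{equation}
dx=-\Pi\,\Omega x\,dt-T(1-1/N)\,x\,dt+\epsilon\,\Pi\,dB,\qquad \Pi=1-xx^{\sf T},\qquad\epsilon=\sqrt{2T/N},
\label{lang}
\end{equation}
where $B$ is a standard Brownian motion in $\mathbb R^N$. A magnetic field adds the term $\Pi h\,dt/\sqrt N$. The component $x_0$ is the magnetization per spin. We study the overlap, the autocorrelation and the response,
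\begin{equation}
q(t,t')=x(t)\cdot x(t'),\qquad C(t,t')=\av{q(t,t')},\qquad
G(t,t')=\frac1N\sum_i\left.\frac{\delta\av{s_i(t)}}{\delta h_i(t')}\right|_{h=0},
\end{equation}
and write $\tau=t-t'\ge0$.

The symbol $o(\cdot)$ refers to an arbitrary sequence of $(L,t',t)$ in the stated range with $L\to\infty$ and $t'\to\infty$. The estimates are thus uniform in that range, and in proving them we may pass to subsequences. We write $\|V\|_p=\av{|V|^p}^{1/p}$, where $|V|$ is the Euclidean norm of a vector or the Hilbert-Schmidt norm of a matrix.

\section{Coarsening at finite size}

A stochastic equation that is homogeneous of degree one projects onto a diffusion on the sphere \cite{khasminskii}. We use this classical remark in reverse. Let the $y_k(0)$ be independent centered Gaussians of variance $1/N$, and let
\begin{equation}
dy=-\Omega y\,dt+\epsilon|y|\,dB .
\label{lift}
\end{equation}
By It\^o's formula $\ln|y|$ has bounded drift and diffusion coefficients, so $y$ never vanishes, and $x=y/|y|$ obeys exactly Eq.~(\ref{lang}). For any $t_0\le t$,
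\begin{equation}
y(t)=e^{-\Omega(t-t_0)}y(t_0)+\epsilon\int_{t_0}^te^{-\Omega(t-u)}|y(u)|\,dB(u).
\label{formal}
\end{equation}
Define $\Xi(t)=|y(t)|^2$, $a(t)=|e^{-\Omega(t-t_0)}y(t_0)|^2$ and $f(t)=N^{-1}\sum_ke^{-2\omega_kt}$. For $s\ge0$, It\^o's formula gives
\begin{align}
|e^{-\Omega s}y(t)|^2&=a(t+s)+2T\int_{t_0}^tf(t+s-u)\,\Xi(u)\,du+M_s(t),\label{quad}\\
M_s(t)&=2\epsilon\int_{t_0}^t|y(u)|\;y(u)\cdot e^{-2\Omega(t+s-u)}dB(u).\nonumber
\end{align}
At $s=0$ this is a Volterra equation. In terms of the convolution series $r=\sum_{j\ge1}(2Tf)^{*j}$ its solution is
\begin{equation}
\Xi(t)=(a+M_0)(t)+\int_0^{t-t_0}r(s)\,(a+M_0)(t-s)\,ds .
\label{solved}
\end{equation}
The average of Eq.~(\ref{quad}) at $s=t_0=0$ is the self-consistency equation of Ref.~\cite{cst}. The usual solution is therefore the ratio of averages $\av{y(t)\cdot y(t')}/\sqrt{\av{\Xi(t)}\av{\Xi(t')}}$, whereas we need the average of the ratio.

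In this section all times are at most $t_*=L^{(d+\sigma)/2}$, which satisfies $L^\sigma\ll t_*\ll N$. Put
\begin{equation}
\phi(t)=(1+t)^{-\alpha}+1/N,\qquad \eta(t)=(1+t)^{1-\alpha}+t_*/N .
\end{equation}
Then $t\phi(t)\le\eta(t)$ and $\int_t^{t_*}\phi\le K\eta(t)$. Splitting the integral at $t/2$ also gives
\begin{equation}
\int_{u_1}^{t-u_2}\phi(s)\phi(t-s)\,ds\le K\phi(t)\,[\eta(u_1)+\eta(u_2)].
\label{conv}
\end{equation}
Since $\omega({\bf k})\asymp k^\sigma$, counting lattice points gives $f\asymp\phi$ and $f-1/N\le K(1+t)^{-\alpha}$. The limit $f_\infty$ of $f$ as $L\to\infty$ satisfies $2T\int_{\tau/2}^\infty f_\infty=C_{eq}(\tau)$. Hence, when $u\le t_*$ and $L$ both diverge,
\begin{equation}
2T\int_0^uf\to1-m^2,\qquad 1+\int_0^ur\to\frac1{m^2}.
\label{mass}
\end{equation}
The first limit follows by dominated convergence. The second follows from the first, because $\int_0^u(2Tf)^{*j}$ lies between $(2T\int_0^{u/j}f)^j$ and $(2T\int_0^uf)^j$.

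For fixed $p\ge2$ let $k_p=2T[f+(p-2)/N]$, so that $\int_0^{t_*}k_p\le1-m^2/2$ for large $L$. Any bounded function $F\ge0$ with $F\le K\phi+k_p*F$ then satisfies $F\le K\phi$, with a larger $K$. Indeed, integration gives $\int_0^{t_*}F\le K$. Let $S=\sup F/\phi$. In $(k_p*F)(t)$, lags below $\delta t$ contribute at most $(1-m^2/2)(1-\delta)^{-\alpha}S\phi(t)$, and the other lags at most $K\delta^{-\alpha}\phi(t)$. A small fixed $\delta$ gives $S\le K$.

Consider now $V=V_0+\epsilon\int_{t_0}^te^{-\Omega(t-u)}dB(u)\,v(u)^{\sf T}$, where $v$ is an adapted scalar or vector and $V_0$ is known at time $t_0$. As a function of the upper limit of integration, $V$ is a martingale. Its noise coefficient has squared Hilbert-Schmidt norm $2Tf(t-u)|v|^2$ and squared operator norm $\epsilon^2|v|^2$. It\^o's formula gives $d\av{|V|^p}\le\frac p2k_p(t-u)\av{|V|^{p-2}|v|^2}du$, and H\"older's inequality then gives
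\begin{equation}
\|V\|_p^2\le\|V_0\|_p^2+\int_{t_0}^tk_p(t-u)\|v(u)\|_p^2\,du .
\label{moment}
\end{equation}
We apply this to Eq.~(\ref{formal}) with $t_0=0$, and use the preceding paragraph for $F=r$ and $F=\|y\|_p^2$. For $t+s\le t_*$ we obtain
\begin{equation}
r(t)\le K\phi(t),\qquad\|y(t)\|_p^2\le K\phi(t),\qquad\av{M_s(t)^2}\le\frac KN\,\phi(t+s)\,\eta(t_0).
\label{bounds}
\end{equation}
For the last bound, note that $e^{-\Omega(t+s-u)}y(u)$ is a conditional average of $y(t+s)$, so its fourth moment is at most $K\phi(t+s)^2$.

\subsection{$t\le t_*$: aging and loss of self-averaging}

The variance of the noise in Eq.~(\ref{lift}) decays as $\phi(t)$, so the slow modes receive nearly all their noise at early times. At those times $\Xi$ is deterministic. More precisely, take $t_0=0$ and fixed $t$ in Eq.~(\ref{solved}). Then $a$ has mean $f$, and both $a$ and $M_0$ have variance $O(1/N)$. Hence $\av{|\Xi(t)-g(t)|}\to0$, where $g=f_\infty+2Tf_\infty*g$. Integrating this last equation gives $1+2T\int_0^\infty g=1/m^2$. The components of
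\begin{equation}
\xi=m\sqrt N\left[y(0)+\epsilon\int_0^\infty\sqrt{g(u)}\,dB(u)\right]
\end{equation}
are therefore independent standard Gaussians. We define
\begin{equation}
w(t)=\frac{e^{-\Omega t}\xi}{m\sqrt N},\qquad n(t)=\frac{w(t)}{|w(t)|},\qquad Z(t)=\sum_k\xi_k^2e^{-2\omega_kt}.
\end{equation}
At least $cN\phi(t)$ modes have $\omega_k\le1/t$, so $\phi(t)/|w(t)|^2$ is bounded in probability.

For $u\ge2t_0$ and $s\le t_0$ we have $|e^{-\omega(u-s)}-e^{-\omega u}|\le K(t_0/u)e^{-\omega u/4}$. Together with the It\^o isometry and $(|y|-\sqrt g)^2\le|\Xi-g|$, this gives
\begin{equation}
\|e^{-\Omega(u-t_0)}y(t_0)-w(u)\|_2^2\le K\phi(u)\left[\int_0^{t_0}\av{|\Xi-g|}+\frac{t_0^2}{u^2}+\int_{t_0}^\infty g\right].
\label{slow}
\end{equation}
From now on we let $t_0\to\infty$ so slowly that $t_0/t'$ and the first integral tend to zero. The right side of Eq.~(\ref{slow}) is then $o(\phi(u))$ for $u\ge t'/4$. It follows that $a(u-s)=|w(u)|^2+o(\phi(u))$ in mean absolute value, uniformly for $u\ge t'/2$ and $s\le t_0$.

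By Eqs.~(\ref{conv}) and (\ref{bounds}), the terms of Eq.~(\ref{solved}) that contain $M_0$, and those with $s>t_0$, are $o(\phi)$. The remaining terms are summed by Eq.~(\ref{mass}), with the result
\begin{equation}
\av{\left|\,\Xi(u)-|w(u)|^2/m^2\right|}=o(\phi(u)),\qquad t'/2\le u\le t_* .
\label{norm}
\end{equation}

We turn to two times. By Eq.~(\ref{formal}) started at $t'$, the product $y(t)\cdot y(t')$ differs from $|e^{-\Omega\tau/2}y(t')|^2$ by a stochastic integral of mean square at most $K\phi(t')\eta(t')/N$. Equation (\ref{quad}) then gives, in mean absolute value,
\begin{equation}
y(t)\cdot y(t')=w(t)\cdot w(t')+I+o\!\left(\sqrt{\phi(t)\phi(t')}\right),\qquad
I=2T\int_0^{t'-t_0}f(\tau/2+s)\,\Xi(t'-s)\,ds .
\label{two}
\end{equation}
The lags $s>t'/2$ contribute at most $K\phi(t)\eta(t_0)$ to $\av I$. The other lags contribute at most $K\phi(t)\eta(\tau/2)$ if $\tau\le t'$, and at most $K\phi(t)\,t'\phi(t')$ if $\tau>t'$. Thus $I$ is negligible when $\tau\to\infty$, and so is $C_{eq}(\tau)$. If $\tau$ stays bounded, all lags $s>t_0$ are negligible by Eq.~(\ref{conv}). On the remaining ones Eq.~(\ref{norm}) allows us to replace $\Xi(t'-s)$ by $|y(t)||y(t')|$, so that $I=C_{eq}(\tau)|y(t)||y(t')|+o(\phi(t))$.

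Dividing Eq.~(\ref{two}) by $|y(t)||y(t')|$ and using Eq.~(\ref{norm}), we find that in probability
\begin{equation}
q(t,t')=C_{eq}(\tau)+m^2\,n(t)\cdot n(t')+o(1),\qquad n(t)\cdot n(t')=\frac{Z\big(\frac{t+t'}2\big)}{\sqrt{Z(t)Z(t')}} .
\label{overlap}
\end{equation}
Equation (\ref{slow}) at $u=t_*$ and the bound $\|y_0(t)-y_0(t_0)\|_2^2\le K\eta(t_0)/N$ show that $y_0(t)=w_0+o(N^{-1/2})$. Hence, also in probability,
\begin{equation}
x_0(t)=m\,n_0(t)+o(1).
\label{magn}
\end{equation}

The vector $n(t)$ is a zero temperature trajectory started from $\xi$. Equation (\ref{overlap}) is thus a version, valid for single trajectories and at finite size, of the separation into thermal and ordering components known for $N=\infty$ \cite{clz}. For $t\ll L^\sigma$ many modes contribute to $Z$, which concentrates around $Nf(t)\propto t^{-\alpha}$. We then recover the known aging function $m^2[4tt'/(t+t')^2]^{\alpha/2}$ \cite{cst,bdh}. For $t'\asymp\tau\asymp L^\sigma$ a few modes dominate, and the overlap remains random as $L\to\infty$.

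\subsection{$t\lesssim L^\sigma$: response function}

Here we assume $t\le AL^\sigma$, with $A$ arbitrary but fixed. A field adds $|y|h\,dt/\sqrt N$ to Eq.~(\ref{lift}). In terms of the Jacobian $Y(t)=\partial y(t)/\partial y(t')$ we therefore have
\begin{equation}
NG(t,t')=\av{\frac{|y(t')|}{|y(t)|}\,\big[\Tr Y(t)-x(t)\cdot Y(t)x(t)\big]}.
\label{Gexact}
\end{equation}
Differentiation of Eq.~(\ref{formal}) gives
\begin{equation}
Y(t)=e^{-\Omega\tau}+D(t),\qquad D(t)=\epsilon\int_{t'}^te^{-\Omega(t-u)}dB(u)\,v(u)^{\sf T},\qquad v=Y^{\sf T}x .
\end{equation}
Since $|v|\le1+|D|$, Eq.~(\ref{moment}) gives $\sup\|D\|_p\le(1-m^2/2)^{1/2}(1+\sup\|D\|_p)$. Hence $D$, $v$ and $x\cdot Yx$ have bounded moments. Moreover $\Tr D=\epsilon\int v\cdot e^{-\Omega(t-u)}dB$ satisfies $\|\Tr D\|_p^2\le Kt/N\to0$. We claim that in probability
\begin{equation}
\Tr Y-x\cdot Yx=\Tr e^{-\Omega\tau}-n(t)\cdot e^{-\Omega\tau}n(t)+o(N\phi(\tau)).
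\label{trace}
\end{equation}
If $N\phi(\tau)\to\infty$, this follows from the bounds just obtained. We may therefore assume $\tau\asymp L^\sigma$, in which case $\phi(\tau)\asymp\phi(t)\asymp1/N$.

It\^o's formula shows that $V=Y^{\sf T}y$ obeys a Volterra equation with the same kernel as $\Xi$. With $E=e^{-2\Omega(u-u')}$,
\begin{align}
V(u)&=e^{-2\Omega(u-t')}y(t')+M'(u)+2T\int_{t'}^uf(u-u')V(u')\,du',\\
M'(u)&=\epsilon\int_{t'}^u\big[v\,y^{\sf T}+|y|\,Y^{\sf T}\big](u')\,E\,dB(u').\nonumber
\end{align}
Since $|EY(u')|\le\sqrt{Nf(u-t')}+|D(u')|$, we have $\|M'(u)\|_2^2\le K\phi(u-t')\eta(t')$. The first term has mean square at most $K\phi(u)$. We solve as in Eq.~(\ref{solved}). In the norm $\|\cdot\|_2$ the lags $s>t_0$ contribute at most
\[
K\int_{t_0}^\tau\phi(s)\sqrt{\phi(\tau-s)}\,ds\le K\sqrt{\phi(\tau)}\left[\eta(t_0)+\sqrt{\tau\phi(\tau)}\right]=o(N^{-1/2}),
\]
and for $s\le t_0$ the contribution of $M'$ is also $o(N^{-1/2})$.

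For $u=t'$ and $u=t$, the noise received after $t_0$ contributes at most $K\phi(\tau)\eta(t_0)$ to the mean square of $e^{-\Omega\tau}y(u)$. By Eq.~(\ref{slow}), $e^{-\Omega\tau}[y(u)-w(u)]=o(N^{-1/2})$ at both times. Also, for $s\le t_0$ the operator norm of $e^{-\Omega(\tau-2s)}-e^{-\Omega\tau}$ is $O(t_0/\tau)$. Using Eq.~(\ref{mass}) we obtain $V(t)=e^{-\Omega\tau}w(t)/m^2+o(N^{-1/2})$, and hence
\[
x\cdot Yx=\frac{V(t)\cdot y(t)}{\Xi(t)}=\frac{w(t)\cdot e^{-\Omega\tau}w(t)}{m^2\,\Xi(t)}+o(1).
\]
With Eq.~(\ref{norm}) this proves Eq.~(\ref{trace}).

To take the average in Eq.~(\ref{Gexact}) we must control small values of $|y(t)|$. For an integer $\ell\le t$, at least $c\,\ell^\alpha N\phi(t)$ modes have $\omega_k\le\ell/t$. Since $\alpha>1$, we can fix $\ell$ so that one of the $\ell$ intervals of width $1/t$ contains a set ${\cal K}$ of at least $60N\phi(t)\ge60$ of these modes. The vector $U(u)=(e^{-\omega_k(t-u)}y_k(u))_{k\in\cal K}$ is a martingale. Its diffusion matrix is diagonal, with entries that differ by at most a factor $e^2$, so the trace exceeds eight times the largest entry. By It\^o's formula $|U|^{-6}$ then has non-positive drift. As $U(0)$ is Gaussian,
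\begin{equation}
\av{|y(t)|^{-6}}\le\av{|U(t)|^{-6}}\le\av{|U(0)|^{-6}}\le K(N/|{\cal K}|)^3\le K\phi(t)^{-3}.
\label{negative}
\end{equation}
The same Gaussian estimate holds for $w(t)$.

By H\"older's inequality, the quantity averaged in Eq.~(\ref{Gexact}), divided by $N\phi(\tau)\sqrt{\phi(t')/\phi(t)}$, has bounded mean square. So does its counterpart built from $w$. We may thus insert Eqs.~(\ref{norm}) and (\ref{trace}) under the average. The leading term of Eq.~(\ref{trace}) is at least $\sum_{k\ne0}e^{-\omega_k\tau}\ge cN\phi(\tau)$, so the error is relatively small, and
\begin{align}
NG(t,t')&=[1+o(1)]\av{\sqrt{\frac{Z(t')}{Z(t)}}\,\big[\Tr e^{-\Omega\tau}-n(t)\cdot e^{-\Omega\tau}n(t)\big]}\nonumber\\
&=[1+o(1)]\av{\sqrt{\frac{Z(t')}{Z(t)}}\,Z(\tau/2)-n(t)\cdot n(t')}.
\label{response}
\end{align}
The second form follows from the Gaussian identity $\av{\xi_kF_k}=\av{\partial F_k/\partial\xi_k}$ with $F_k=\xi_ke^{-\omega_k\tau}\sqrt{Z(t')/Z(t)}$. For $t\ll L^\sigma$ it reduces to the infinite volume result $G\sim(t/t')^{\alpha/2}f_\infty(\tau/2)$ \cite{cst}.

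\subsection{$t,t'\sim L^\sigma$: saturation of the effective temperature}

Let $L\to\infty$ at fixed $\theta=\omega_1t$ and $\theta'=\omega_1t'$. Since $\omega({\bf k})/\omega_1$ tends to $|{\bf l}|^\sigma$ and is at least $c|{\bf l}|^\sigma$, the function $Z$ converges in law to
\begin{equation}
{\cal Z}(\theta)=\sum_{{\bf l}\in\mathbb Z^d}\xi_{\bf l}^2e^{-2|{\bf l}|^\sigma\theta}\equiv\xi_0^2+\rho(\theta)^2 .
\end{equation}
Equations (\ref{overlap}) and (\ref{response}) give $C\to m^2{\cal C}$ and $NG\to{\cal G}$, locally uniformly in $0<\theta'<\theta$, where
\begin{equation}
{\cal C}(\theta,\theta')=\av{\frac{{\cal Z}\big(\frac{\theta+\theta'}2\big)}{\sqrt{{\cal Z}(\theta){\cal Z}(\theta')}}},\qquad
{\cal G}(\theta,\theta')=\av{\sqrt{\frac{{\cal Z}(\theta')}{{\cal Z}(\theta)}}\,{\cal Z}\Big(\frac{\theta-\theta'}2\Big)}-{\cal C}(\theta,\theta').
\label{scaling}
\end{equation}
These functions depend only on $d$ and $\sigma$. The autocorrelation for the mean constraint \cite{henkel1} is what one gets by replacing ${\cal Z}$ in ${\cal C}$ by its average $\Theta(\theta)=\sum_{\bf l}e^{-2|{\bf l}|^\sigma\theta}$.

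Now let $\theta\to\infty$, and put $\chi^2=\sum_{|{\bf l}|=1}\xi_{\bf l}^2$. The ratio ${\cal Z}(\frac{\theta-\theta'}2)/\sqrt{{\cal Z}(\theta)}$ tends to $|\xi_0|$. For $\theta\ge\theta'+1$ it is bounded by $|\xi_0|+\chi^{-1}e^{\theta'+1}\sum_{{\bf l}\ne0}\xi_{\bf l}^2e^{-|{\bf l}|^\sigma}$. Since $\av{\chi^{-3/2}}<\infty$, dominated convergence applies. Performing the Gaussian integral over $\xi_0$, by parts in the case of ${\cal G}$, we find the plateaus
\begin{equation}
{\cal C}(\infty,\theta')=\av{\Psi(\rho(\theta'))},\qquad{\cal G}(\infty,\theta')=\sqrt{2/\pi}\,\av{\rho(\theta')},\qquad
\Psi(\rho)=\sqrt{\frac2\pi}\int_0^\infty\frac{u\,e^{-u^2/2}}{\sqrt{u^2+\rho^2}}\,du .
\label{plateau}
\end{equation}
The integral shows that $0<-\Psi'(\rho)\le\sqrt{2/\pi}\min(1,\rho^{-2})$, with asymptotic equality as $\rho\to0$ and as $\rho\to\infty$.

We define the fluctuation-dissipation ratio as it is measured, by the slope of a chord in the plot of integrated response against correlation:
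\begin{equation}
X=\frac{T\int_{t_1}^{t_2}G(t,u)\,du}{C(t,t_2)-C(t,t_1)} .
\end{equation}
We take first $L\to\infty$ at fixed scaled times, then $\theta\to\infty$, and finally shrink the chord to the point $\theta'$. Equation (\ref{plateau}) gives
\begin{equation}
2bX\to{\cal X}(\theta')=\frac{\sqrt{2/\pi}\,\av{\rho}}{\av{\Psi'(\rho)\,\dot\rho}},\qquad b\equiv\frac{Nm^2\omega_1}{2T}\asymp L^{d-\sigma},
\label{X}
\end{equation}
where $\rho=\rho(\theta')$ and $\dot\rho=d\rho/d\theta'$.

For $\theta'\to0$ we have $\Theta\sim v_d\Gamma(1+\alpha)(2\theta')^{-\alpha}$, with $v_d$ the volume of the unit ball. The law of large numbers gives $\rho^2\sim\Theta$ and $-\rho\dot\rho\sim\alpha\Theta/2\theta'$. Negative moments of $\rho^2/\Theta$ are bounded as in Eq.~(\ref{negative}), so these relations can be averaged. For $\theta'\to\infty$, both $e^{\theta'}\rho$ and $-e^{\theta'}\dot\rho$ tend to $\chi$. For $\theta'\ge1$ both are bounded by $e\,(\sum_{\bf l}|{\bf l}|^{2\sigma}\xi_{\bf l}^2e^{-2|{\bf l}|^\sigma})^{1/2}$, which is integrable. Therefore
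\begin{equation}
{\cal X}(\theta')\sim v_d\Gamma(\alpha)(2\theta')^{1-d/\sigma}\quad(\theta'\to0),\qquad
{\cal X}(\theta')\to1\quad(\theta'\to\infty).
\label{floor}
\end{equation}

The first limit is the law of Ref.~\cite{cst}. The second shows that its decay stops at $X=1/2b$. The effective temperature saturates at $Nm^2\omega_1=2Tb$, and we will see below that $Tb$ is the barrier against reversal of the magnetization.

The mean constraint misses this effect. Its plateaus are $\Theta^{-1/2}$ and $\Theta^{1/2}$, which give ${\cal X}=2\Theta^2/|\Theta'|$, a function that diverges as $\theta'\to\infty$. The two constraints differ even for $\theta'\ll1$, where Eq.~(\ref{plateau}) gives ${\cal C}\sim\sqrt{2/\pi}\,\Theta^{-1/2}$ and ${\cal G}\sim\sqrt{2/\pi}\,\Theta^{1/2}$. The plateau exponents of Refs.~\cite{henkel1,henkel2} are unchanged, but both amplitudes are reduced by the factor $\sqrt{2/\pi}$.

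\section{Ordered states and magnetization reversal}

For $t\ge t_*/4$ we have $n(t)=\sgn(\xi_0)e_0+o(1)$ in probability. By Eq.~(\ref{magn}), at time $t_*/4$ the system has chosen one of its two ordered states. We now follow it to arbitrarily long times.

\subsection{$t_*<t\le2N^4$: equilibrium inside one state}

By the Markov property we may restart Eq.~(\ref{lift}) from the current unit vector, which we call $\bar x$. Suppose $|\bar x_0|\ge m/2$, and measure the time $u\le t_*$ from the restart. Equation (\ref{moment}) gives $\|y(u)\|_p\le K$. By the Burkholder inequality, $M_s(u)$ and the component of the noise term in Eq.~(\ref{formal}) along any fixed unit vector $e$ then have $\|\cdot\|_p\le K\sqrt{t_*/N}$. Moreover $\bar x_0^2\le a(u)\le\bar x_0^2+e^{-2\omega_1u}$. For $u\ge t_*/8$, Eqs.~(\ref{formal}), (\ref{solved}) and (\ref{mass}) give
\begin{equation}
e\cdot y(u)\simeq(e\cdot e_0)\,\bar x_0,\qquad\Xi(u)\simeq\bar x_0^2/m^2 .
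\label{restart}
\end{equation}
The errors are a deterministic $o(1)$ plus a random term with $\|\cdot\|_p\le K\sqrt{t_*/N}$ for every fixed $p$, uniformly in $\bar x$ and $e$.

Since $t_*/N$ is a negative power of $N$, the probability that $x_0(u)$ differs from $m\sgn\bar x_0$ by more than any fixed amount is smaller than every power of $1/N$. Any time between $t_*/2$ and $2N^4$ is reached from $t_*/4$ in fewer than $N^5$ steps of length between $t_*/4$ and $t_*/2$. At any such time, therefore, $x_0=m\sgn\xi_0+o(1)$ in probability.

Let now $t_*<t\le2N^4$. If $\tau>t_*/4$, we restart at $t-t_*/4$ and take $e=x(t')$ in Eq.~(\ref{restart}). This gives $q=m\,x_0(t')\sgn\xi_0+o(1)$, where $x_0(t')=m\,n_0(t')+o(1)$ by Eq.~(\ref{magn}) or by the preceding paragraph. If $\tau\le t_*/4$, we restart at $t-t_*/2$ and insert Eq.~(\ref{restart}) into Eq.~(\ref{quad}) with $s=\tau/2$. The times $u<t_*/8$ contribute $O(\eta(t_*/8))$ to the integral. We obtain $y(t)\cdot y(t')=\bar x_0^2[1+C_{eq}(\tau)/m^2]+o(1)$, that is, $q=m^2+C_{eq}(\tau)+o(1)$. Both cases agree with Eq.~(\ref{overlap}), which thus holds for all $t\le2N^4$.

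\subsection{$t>N^4$: activated behaviour}

The dynamics is reversible with respect to the Gibbs measure $\mu\propto e^{-Nx\cdot\Omega x/2T}$ on the unit sphere. Its relaxation rates are the eigenvalues of the form ${\cal E}(F)=(T/N)\int|\nabla F|^2d\mu$. As in Ref.~\cite{ggy}, we separate relaxation within a hemisphere from passage between the two. Put $\kappa=N\omega_1/T=2b/m^2$.

On the cap ${\cal A}=\{x_0\ge N^{-1/2}\}$ we use the coordinates $z=(x_1,\dots,x_{N-1})$. In them $x_0\,d\mu$ is a Gaussian measure with variances at most $1/\kappa$, restricted to a ball. The Brascamp-Lieb inequality \cite{bl} states that such a restriction to a convex set satisfies ${\rm Var}\,F\le\kappa^{-1}\av{|\nabla_zF|^2}$. Also $|\nabla F|^2=|\nabla_zF|^2-(z\cdot\nabla_zF)^2\ge x_0^2|\nabla_zF|^2$. Hence, for a suitable constant $\bar F$,
\[
\int_{\cal A}(F-\bar F)^2d\mu\le\frac{\sqrt N}\kappa\int_{\cal A}|\nabla_zF|^2x_0\,d\mu\le\frac N\kappa\int_{\cal A}|\nabla F|^2d\mu .
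\]
Along a meridian $x=e_0\sin\vartheta+e\cos\vartheta$, with $e\perp e_0$, the density of $\mu$ is proportional to $\cos^{N-2}\!\vartheta\,\exp(N\sin^2\!\vartheta\;e\cdot\Omega e/2T)$. It varies by a bounded factor on the strip $0<x_0<2N^{-1/2}$. Integrating the derivative of $F$ along meridians, we get
\[
\int_{0<x_0<N^{-1/2}}(F-\bar F)^2d\mu\le K\int_{\cal A}(F-\bar F)^2d\mu+\frac KN\int_{x_0>0}|\nabla F|^2d\mu .
\]
Since $\omega_1\ge1/N$ for large $L$, the two bounds give
\begin{equation}
\int_{x_0>0}(F-\bar F)^2d\mu\le KN^2\,{\cal E}(F),
\label{poincare}
\end{equation}
and likewise for $x_0<0$. By the minimax principle, all rates except zero and at most one other are at least $cN^{-2}$. All nonzero rates of functions even in $x_0$ obey this bound. It remains to find the lowest rate $\gamma$ of an odd function.

Write $x=(u,x_\parallel,x')$, where $u=x_0$ and $x_\parallel$ contains the $2d$ modes of eigenvalue $\omega_1$. Up to normalization, $\mu$ is $\delta(|x|^2-1)\,du$ times the law of independent centered Gaussians $x_k$, $k\ge1$, of variances $T/N\omega_k$. Under this law $\kappa|x_\parallel|^2$ is a chi-squared variable with $2d$ degrees of freedom. Integrating it out turns the unnormalized measure into
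\begin{equation}
c_L\,e^{\kappa u^2/2}\,(1-|x'|^2-u^2)_+^{d-1}\,du\,d\nu,\qquad
c_L=\frac{(\kappa/2)^de^{-\kappa/2}}{\Gamma(d)}\prod_{k>2d}\Big(1-\frac{\omega_1}{\omega_k}\Big)^{-1/2}.
\label{gibbs}
\end{equation}
For $d=1$ the power is a step function. Under the probability measure $\nu$ the direction of $x_\parallel$ is uniform, and the components of $x'$ are independent Gaussians of variances $T/N(\omega_k-\omega_1)$.

By Eqs.~(\ref{disp}) and (\ref{levels}), both sets of variances are $O(1/\kappa)$, and both sum to $1-m^2+o(1)$. Thus $W=\sum_{k\ge1}x_k^2$ under the first law, and $|x'|^2$ under $\nu$, tend to $1-m^2$ in probability. The logarithm of the product in Eq.~(\ref{gibbs}) lies between $\frac12\sum\omega_1/\omega_k$ and $\frac12\sum\omega_1/(\omega_k-\omega_1)$, so $\ln c_L=-b[1+o(1)]$. The region $|u|<m/2$ therefore has vanishing mass. The rest has mass $\av{(1-W)^{-1/2};\,1-W\ge m^2/4}\to1/m$. Hence $\mu$ is $m+o(1)$ times the measure (\ref{gibbs}), and $u^2\to m^2$ under $\mu$.

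We bound $\gamma$ from above with a test function and from below with one-dimensional slices, a standard method in metastability \cite{begk}. The function $F={\rm erf}(u\sqrt{\kappa/2})$ has $\int F^2d\mu\to1$ and $|\nabla F|^2\le(2\kappa/\pi)e^{-\kappa u^2}$. Equation (\ref{gibbs}) gives
\begin{equation}
\gamma\le[1+o(1)]\,\gamma_0,\qquad\gamma_0=\frac{2T}N\sqrt{\frac{2\kappa}\pi}\;m^{2d-1}c_L .
\label{upper}
\end{equation}

For the converse let $\psi$ be the normalized odd eigenfunction, and $\bar\psi$ its mean on the hemisphere $u>0$. Equations (\ref{poincare}) and (\ref{upper}) imply $\bar\psi^2\to1$. Fix a small $\delta>0$. Consider the curves on which $u$ varies while $x'$ and the direction of $x_\parallel$ are fixed, and keep those with $|1-|x'|^2-m^2|<\delta$. Their $\nu$ measure tends to one. For $0\le u\le2\delta$ their speed is $1+O(\delta)$, and the power in Eq.~(\ref{gibbs}) is $m^{2d-2}[1+O(\delta)]$. Since $\psi$ vanishes at $u=0$, the Cauchy-Schwarz inequality gives on each curve
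\begin{equation}
\int_0^{2\delta}(\partial_u\psi)^2e^{\kappa u^2/2}du\ge\sqrt{\frac{2\kappa}\pi}\;\frac1\delta\int_\delta^{2\delta}\psi^2du .
\label{slice}
\end{equation}
By Eqs.~(\ref{poincare}) and (\ref{gibbs}), the average of $(\psi-\bar\psi)^2$ over these curves and over $\delta<u<2\delta$ is at most $K\delta^{-1}N^2(\gamma/c_L)e^{-\kappa\delta^2/2}$. This tends to zero, because $\gamma/c_L$ is bounded and $\kappa$ grows as a power of $N$. We may thus replace $\psi^2$ by one when we integrate the right side of Eq.~(\ref{slice}) over $\nu$. Adding the two hemispheres gives $\gamma\ge[1-K\delta-o(1)]\gamma_0$. As $\delta$ is arbitrary,
\begin{equation}
\gamma=[1+o(1)]\,\frac{2\,\omega_1\,b^{\,d-1/2}}{\sqrt\pi\,\Gamma(d)}\;e^{-N\omega_1/2T}\prod_{k>2d}\Big(1-\frac{\omega_1}{\omega_k}\Big)^{-1/2}=e^{-b[1+o(1)]} .
\label{gamma}
\end{equation}
This identifies $Tb$ as the reversal barrier. For $d=1$ the prefactor $2\omega_1\sqrt{b/\pi}$ has the form found by Brown \cite{brown} for a uniaxial magnetic particle, whose role is played here by the three lowest modes.

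We can now remove the restriction on the times. The law of $x(t')$ has a density with respect to $\mu$ which is even in $x_0$ and at most $e^{KN}$, since both properties hold initially and are preserved. For $t'\ge N^4$ this law is therefore within $e^{KN-cN^2}$ of $\mu$ in total variation, and $C(t'+\tau,t')=C(N^4+\tau,N^4)+o(1)$.

Next, the function $\Phi_\tau(x)=\av{x(\tau)\,|\,x(0)=x}$ has zero mean under $\mu$. For $\tau\ge N^4$ its spectral expansion shows that $\Phi_\tau-e^{-\gamma(\tau-N^4)}\Phi_{N^4}$ has norm at most $2e^{-cN^2}$ in $L^2(\mu)$. The bound on the density and $\gamma N^4\to0$ then give $C(t,t')=e^{-\gamma\tau}C(t'+N^4,t')+o(1)$.

These two steps reduce any pair of times to one with $t\le2N^4$, and they change $C_{eq}(\tau)$ and $\av{n(t)\cdot n(t')}$ by $o(1)$. Since $|q|\le1$, we may average Eq.~(\ref{overlap}), and we arrive at
\begin{equation}
C(t,t')=C_{eq}(t-t')+m^2\,e^{-\gamma(t-t')}\av{\frac{Z\big(\frac{t+t'}2\big)}{\sqrt{Z(t)Z(t')}}}+o(1),\qquad Z(t)=\sum_k\xi_k^2e^{-2\omega_kt},
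\label{main}
\end{equation}
where the $\xi_k$ are independent standard Gaussians. The error tends to zero as $\min(L,t')\to\infty$, uniformly in $t\ge t'$.

\section{Conclusions}

We have followed the strictly constrained spherical ferromagnet from a quench at any $0<T<T_c$ all the way to equilibrium. Equation (\ref{main}) contains the stationary fluctuations inside domains, the aging regime of Refs.~\cite{cst,bdh}, the crossover at $t\sim L^\sigma$, the plateau that follows it, and the final decay at times $\exp({\rm const}\times L^{d-\sigma})$. The usual Volterra equation survives as the equation for the average of a random norm. That norm ceases to be self-averaging when the domains reach the size of the sample, and from then on the mean constraint gives different scaling functions.

The clearest consequence is Eq.~(\ref{floor}). In a finite sample the effective temperature at widely separated times rises as $t'^{\,d/\sigma-1}$ and then levels off at twice the reversal barrier. The barrier can thus be read from a fluctuation-dissipation plot at times of order $L^\sigma$, long before any reversal occurs. This statement concerns the slope of chords, with the limits taken in the order given above Eq.~(\ref{X}). We have not described the eventual return of $X$ to one at fixed $L$.

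Our estimates require $m>0$ and a non conserved order parameter, so the critical quench and the conserved dynamics remain open at finite size. It would also be of interest to learn whether a similar relation between effective temperature and barrier holds in long range Ising models, where reversal proceeds through domain walls.

\begin{thebibliography}{99}
\bibitem{christiansen} H. Christiansen, S. Majumder, M. Henkel and W. Janke, Phys. Rev. Lett. {\bf 125} (2020) 180601.
\bibitem{warkotsch} D. Warkotsch, M. Henkel and W. Janke, arXiv:2607.11524.
\bibitem{hayakawa} H. Hayakawa, Z. R\'acz and T. Tsuzuki, Phys. Rev. E {\bf 47} (1993) 1499.
\bibitem{cst} S. A. Cannas, D. A. Stariolo and F. A. Tamarit, Physica A {\bf 294} (2001) 362; cond-mat/0010319.
\bibitem{ckp} L. F. Cugliandolo, J. Kurchan and L. Peliti, Phys. Rev. E {\bf 55} (1997) 3898.
\bibitem{bdh} F. Baumann, S. B. Dutta and M. Henkel, J. Phys. A {\bf 40} (2007) 7389; cond-mat/0703445.
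\bibitem{dutta} S. B. Dutta, arXiv:0806.3642.
\bibitem{bdg} G. Ben Arous, A. Dembo and A. Guionnet, Probab. Theory Relat. Fields {\bf 120} (2001) 1.
\bibitem{henkel1} M. Henkel, arXiv:2211.03657.
\bibitem{henkel2} M. Henkel, arXiv:2504.16857.
\bibitem{kac} M. Kac and C. J. Thompson, J. Math. Phys. {\bf 18} (1977) 1650.
\bibitem{fusco} N. Fusco and M. Zannetti, Phys. Rev. E {\bf 66} (2002) 066113.
\bibitem{annibale} A. Annibale and P. Sollich, arXiv:0901.1837.
\bibitem{fps} Y. V. Fyodorov, A. Perret and G. Schehr, arXiv:1507.08520.
\bibitem{barbier} D. Barbier, P. H. de Freitas Pimenta, L. F. Cugliandolo and D. A. Stariolo, arXiv:2103.12654.
\bibitem{ggy} R. Gheissari, C. Grant and T. Yu, arXiv:2604.20008.
\bibitem{joyce} G. S. Joyce, Phys. Rev. {\bf 146} (1966) 349.
\bibitem{khasminskii} R. Z. Khas'minskii, Theory Probab. Appl. {\bf 12} (1967) 144.
\bibitem{clz} F. Corberi, E. Lippiello and M. Zannetti, Phys. Rev. E {\bf 65} (2002) 046136.
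\bibitem{bl} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22} (1976) 366.
\bibitem{begk} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, J. Eur. Math. Soc. {\bf 6} (2004) 399.
\bibitem{brown} W. F. Brown, Phys. Rev. {\bf 130} (1963) 1677.
\end{thebibliography}

\end{document}
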